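\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Prim}{\mathrm{Prim}}

\begin{document}
\title{Amenable traces in the UCT class need not be quasidiagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Tikuisis--White--Winter and Gabe, faithful amenable traces are quasidiagonal on separable $C^\ast$-algebras which are exact and satisfy the UCT. We show that this fails without exactness. We construct a separable, simple, unital, $\Z$-stable $C^\ast$-algebra in the UCT class which has the Elliott invariant of $\Z$ and whose unique trace is amenable, but which is not quasidiagonal, or even MF. We also construct a simple, unital, quasidiagonal $C^\ast$-algebra in the UCT class with an amenable trace which is not MF.
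\end{abstract}

\maketitle

\section{Introduction}

The classification of stably finite, simple, nuclear $C^\ast$-algebras depends on turning matrix approximations in trace into matrix approximations in norm. In the language of Brown \cite{Brown}, one needs amenable traces to be quasidiagonal, and Brown asked whether they always are \cite[Question 6.7(2)]{Brown}. Tikuisis, White and Winter \cite{TWW} gave a positive answer for faithful traces on separable, nuclear $C^\ast$-algebras in the UCT class.

Gabe \cite{Gabe} showed that exactness can take the place of nuclearity. For a separable, exact $C^\ast$-algebra $A$ in the UCT class he proved that $(1)$: faithful amenable traces on $A$ are quasidiagonal, $(2)$: when $A$ is simple and unital, one amenable trace suffices to make $A$ quasidiagonal, and $(3)$: when $A$ is quasidiagonal, so are all its amenable traces. Schafhauser's later proof of $(1)$ \cite{Schafhauser} locates the obstruction in a $KK$-group, which vanishes by the UCT.

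Some hypothesis is needed. Ozawa \cite{Ozawa} recently answered Brown's question negatively by proving that the hyperfinite $II_1$-factor $\R$ is not quasidiagonal, and Moradi \cite{Moradi} went on to show that quasidiagonal traces need not form a face. Ozawa's obstruction is a non-unitary isometry in the tensor product of $\R$ with an MF algebra, so it has the character of an index. One could therefore hope that the only obstruction is $K$-theoretic, and that the UCT alone is enough. There is evidence for this: with no exactness assumption, amenable traces are quasidiagonal on cones \cite{BCW} and on all contractible $C^\ast$-algebras \cite{Shulman}.

We prove that the UCT is not enough: each of $(1)$, $(2)$ and $(3)$ is false without exactness, even for simple, unital, $\Z$-stable $C^\ast$-algebras. Theorem \ref{t:main} provides such a $C^\ast$-algebra which is $KK$-equivalent to $\mathbb C$ and has a unique trace, whose GNS closure is $\R$, but which is not MF. Theorem \ref{t:qd} provides a quasidiagonal one, $KK$-equivalent to the universal UHF algebra, with an amenable trace which is not MF. The amenability of the traces is the point, since traces which are not even hyperlinear exist by \cite{JNVWY}.

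These examples come from an obstruction which survives tensoring with $KK$-contractible algebras. For separable, exact $D$ we show that $\R\otimes D$ is quasidiagonal precisely when $\Prim(D)$ has no non-empty compact open subset (Theorem \ref{t:tensor}). In particular $\R\otimes \W$ is not quasidiagonal, where $\W$ is the Razak--Jacelon algebra. We also show that Ozawa's isometry is an instance of a general fact: \emph{every} separable $C^\ast$-algebra embeds in the minimal tensor product of $\R$ with an MF algebra (Theorem \ref{t:universal}).

Several ingredients are borrowed. The use of Kazhdan projections attached to irreducible representations of growing dimension goes back to Wassermann \cite{Wassermann}. Placing such representations in $\R$ with geometrically decreasing multiplicities, and comparing consecutive Kazhdan projections, is the idea of \cite{Ozawa}. We also play a Kazhdan group against a proper copy of itself, an idea which to our knowledge originates in the recent constructions of non-sofic and non-MF groups. What we add is a way of counting multiplicities in the absence of projections, at the cost of a constant factor in each comparison, and constructions in which this loss does no harm.

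We do not settle whether the UCT can be removed for \emph{exact} $C^\ast$-algebras, which is the problem in the last section of \cite{Gabe}. For simple, unital, nuclear $C^\ast$-algebras a positive answer has been announced by Lin \cite{LinETR}; we make no use of it. Our examples lead to a further question: can exactness in $(1)$ be replaced by local reflexivity, or by the local lifting property?

\section{Multiplicities}

\subsection{The basics}
The symbol $\otimes$ denotes the minimal tensor product. A trace is a tracial state, and $\tr$ and $\Tr$ are the normalised and unnormalised traces on matrices.

A trace $\tau$ on a separable $C^\ast$-algebra $A$ is \emph{amenable} if there are contractive c.p.~maps $\theta_n\colon A\to M_{m(n)}$ which are asymptotically multiplicative in $\|\cdot\|_{2,\tr}$ and satisfy $\tr\circ\theta_n\to\tau$. It is \emph{quasidiagonal} if they can be chosen asymptotically multiplicative in norm. It is \emph{MF} if there is a $\ast$-homomorphism
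\[
\theta\colon A\to \textstyle\prod_n M_{m(n)}\big/\bigoplus_n M_{m(n)}
\]
such that $\tr(a_n)\to\tau(a)$ whenever $(a_n)$ lifts $\theta(a)$. The algebra $A$ is \emph{MF} if it embeds in such a quotient, and \emph{quasidiagonal} if some such embedding has a contractive c.p.~lift. A non-separable $C^\ast$-algebra has one of these two properties if all its separable subalgebras do. For both traces and algebras, quasidiagonal implies MF.

We use the following standard facts freely, see \cite{Brown}. The amenable traces on a unital $C^\ast$-algebra form a weak$\ast$ closed convex set containing the traces of finite dimensional representations. Amenable traces extend to amenable traces on the unitisation, and the trace of $\R$ is amenable on every unital subalgebra. By Arveson's extension theorem, amenability of traces and quasidiagonality of algebras pass to closures of increasing unions.

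\begin{lemma}\label{l:uct}
Let all $C^\ast$-algebras below be separable.
\begin{itemize}
\item[$(1)$] If $D$ is $KK$-equivalent to $0$, then so is $A\otimes D$, and the unital map $\mathbb C\to(A\otimes D)^\sim$ is a $KK$-equivalence.
\item[$(2)$] If $E_1\subseteq E_2\subseteq\cdots$ are in the UCT class and there are conditional expectations $E_{n+1}\to E_n$, then $\overline{\bigcup E_n}$ is in the UCT class.
\end{itemize}
\end{lemma}
\begin{proof}
$(1)$ holds since $A\otimes-$ is an additive functor on $KK$, and $KK$ is split exact. In $(2)$, the expectations induce contractive c.p.~maps from the limit onto $E_n$ which converge pointwise to the identity. By \cite[Proposition 2.6 and Lemma 2.7]{MeyerNest} the limit is then $KK$-equivalent to the homotopy limit, which is in the UCT class.
\end{proof}

The elements in the next lemma will serve as a substitute for a projection.

\begin{lemma}\label{l:column}
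Suppose that $\Prim(D)$ has a non-empty compact open subset. Then there are positive elements $h_0,h\in D$ of norm one, $N\in\mathbb N$ and a contraction $z\in M_{N,1}(D)$ such that
\[
hh_0=h_0,\qquad z^\ast z\,h=h,\qquad (1_N\otimes h)z=z .
\]
\end{lemma}
\begin{proof}
Let $J$ be the ideal corresponding to the subset. By compactness there is $b\in J_+$ whose image in every primitive quotient of $J$ has norm greater than $4$. Let $f_t$ be $0$ on $[0,t]$, $1$ on $[t+1,\infty)$ and affine in between, and put $h_0=f_3(b)$ and $h=f_2(b)$. Then $h_0$ is full in $J$, so by \cite[Lemma 2.2]{KR} the element $(b-\tfrac12)_+$ is a finite sum of elements of the form $x^\ast h_0x$. Multiplying on both sides by a function of $b$ gives $f_1(b)=\sum_{j=1}^N x_j^\ast h_0x_j$. Take $z=(h_0^{1/2}x_j)_j$.
\end{proof}

\subsection{A sequence of representations}
Let $G=\mathbb Z^3\rtimes SL_3(\mathbb Z)$. This group has property (T) \cite[Example 1.7.4]{BHV}, so $C^\ast(G)$ contains a projection $p_G$ whose image in any unitary representation is the projection onto the invariant vectors. We call that image the \emph{Kazhdan projection} of the representation.

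The formula $\varphi(v,a)=(2v,a)$ defines an injective endomorphism of $G$. The eight elements of $\Gamma=\{0,1\}^3\subseteq\mathbb Z^3$ represent the cosets in $G/\varphi(G)$.

For $k\geq0$ let $X_k$ be the set of characters of $\mathbb Z^3$ of order exactly $2^{k+1}$. The space $H_k=\ell^2(X_k)$ has dimension $d_k=7\cdot 8^k$. Squaring maps $X_{k+1}$ eight-to-one onto $X_k$. Define representations $\pi_k$ on $H_k$ and isometries $t_k\colon H_k\to H_{k+1}$ by
\[
(\pi_k(v,a)\xi)(\chi)=\chi(v)\,\xi(\chi\circ a),\qquad (t_k\xi)(\chi)=8^{-1/2}\xi(\chi^2).
\]
Each $\pi_k$ is irreducible, since $\pi_k(\mathbb Z^3)$ spans the diagonal algebra and $SL_3(\mathbb Z)$ is transitive on $X_k$. The map $\chi\mapsto\overline\chi$ shows that $\pi_k$ is equivalent to its conjugate. If $v\notin2\mathbb Z^3$, then the sum of $\chi(v)$ over the eight square roots $\chi$ of any character is zero. Hence
\begin{equation}\label{e:t}
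t_k\pi_k(g)=\pi_{k+1}(\varphi(g))t_k,\qquad t_k^\ast\pi_{k+1}(v)t_k=0,\qquad |\tr\,\pi_k(v)|\leq\tfrac17
\end{equation}
for $g\in G$ and $v\in\mathbb Z^3\setminus2\mathbb Z^3$. In particular the isometries $\pi_{k+1}(\gamma)t_k$, $\gamma\in\Gamma$, have orthogonal ranges, and by counting dimensions
\begin{equation}\label{e:sum}
\sum_{\gamma\in\Gamma}\pi_{k+1}(\gamma)t_kt_k^\ast\pi_{k+1}(\gamma)^\ast=1 .
\end{equation}

The following is a form of the argument in \cite{Wassermann}.

\begin{lemma}\label{l:spread}
There are a finite set $S\subseteq G$ and $\delta>0$ with the following property. If $U_g\in M_m$ are contractions and $\xi\in\mathbb C^m\otimes H_k$ is a unit vector with $\|(U_g\otimes\pi_k(g))\xi-\xi\|\leq\delta$ for $g\in S$, then
\[
|\langle(1\otimes y)\xi,\xi\rangle-\tr(y)|\leq\tfrac12\|y\|,\qquad y\in B(H_k),
\]
and $d_k\leq2m$.
\end{lemma}
\begin{proof}
Write $\omega(y)=\langle(1\otimes y)\xi,\xi\rangle=\Tr(Ty)$, where the density $T$ has rank at most $m$. The positive functional defined in the same way by $(U_g\otimes\pi_k(g))\xi$ is within $2\delta$ of $\omega$, and it is dominated by the state $\omega(\pi_k(g)^\ast\cdot\pi_k(g))$. So the two states are within $4\delta$ of each other.

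By the Powers--St\o rmer inequality, conjugation by $\pi_k(g)$, $g\in S$, moves the Hilbert--Schmidt unit vector $T^{1/2}$ by at most $2\delta^{1/2}$. By Schur's lemma the only vectors invariant under conjugation are the scalars. Property (T) thus gives $S$ and $\delta$, independent of $m$ and $k$, for which $T^{1/2}$ is within $\frac14$ of $d_k^{-1/2}1$. Then $\|\omega-\tr\|\leq\frac12$. Evaluating at the support of $T$ gives $1-m/d_k\leq\frac12$.
\end{proof}

\subsection{Counting multiplicities}

\begin{definition}
A \emph{representation over} a unital $C^\ast$-algebra $A$ is a homomorphism $g\mapsto u_g$ from $G$ to the unitary group of a corner $u_1M_r(A)u_1$. We write $u\precsim u'$ if there is a matrix $V$ over $A$ with $V^\ast V=u_1$ and $Vu_g=u'_gV$ for all $g$. We write $u\varphi$ for $g\mapsto u_{\varphi(g)}$, and $c\cdot u$ for the direct sum of $c$ copies of $u$.
\end{definition}

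Let $\N=\prod_{k\geq0}B(H_k\oplus H_{k+1})$. It contains $\pi(g)=(\pi_k(g)\oplus0)_k$, $\pi'(g)=(0\oplus\pi_{k+1}(g))_k$ and $t=(t_k)_k$. For a representation $u$ over $A$, let
\[
P(u),\ P'(u)\in M_r(A)\otimes_{\max}\N
\]
be the Kazhdan projections of $u\otimes\pi$ and $u\otimes\pi'$. Let $P_k(u)\in M_r(A)\otimes B(H_k)$ be the Kazhdan projection of $u\otimes\pi_k$. If $A$ is a matrix algebra, then the rank of $P_k(u)$ is the multiplicity of $\pi_k$ in $u$.

\begin{lemma}\label{l:frobenius}
If $u\precsim u'$, then $P(u)$ is Murray--von Neumann subequivalent to $P(u')$. For every $u$, the projections $P(u\varphi)$ and $P'(u)$ are equivalent.
\end{lemma}
\begin{proof}
The first statement is witnessed by $(V\otimes1)P(u)$.

For the second, put $P=P(u\varphi)$, $P'=P'(u)$, $T=u_1\otimes t$ and $w_g=u_g\otimes\pi'(g)$. By \eqref{e:t}, $T$ intertwines $u\varphi\otimes\pi$ with $w\varphi$. Hence $w_{\varphi(g)}TP=TP$ for all $g$, and $PT^\ast P'=T^\ast P'$. The first identity shows that $\frac18\sum_{\gamma\in\Gamma}w_\gamma TP$ is fixed by every $w_g$, so it equals $P'TP$. As $T^\ast w_\gamma T=0$ for $\gamma\neq0$, we get $PT^\ast P'TP=\frac18P$. The second identity and \eqref{e:sum} give
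\[
P'TPT^\ast P'=P'TT^\ast P'=\tfrac18\sum_{\gamma\in\Gamma}P'w_\gamma TT^\ast w_\gamma^\ast P'=\tfrac18P' .
\]
So $8^{1/2}P'TP$ implements the equivalence.
\end{proof}

Now fix $D,h_0,h,N,z$ as in Lemma \ref{l:column}, and a $\ast$-homomorphism
\[
\theta\colon A\otimes D\to\textstyle\prod_nM_{m(n)}\big/\bigoplus_nM_{m(n)} .
\]
Together with the identity on $\N$ it induces a $\ast$-homomorphism
\[
\Theta\colon A\otimes_{\max}\N\otimes_{\max}D\to\textstyle\prod_n(M_{m(n)}\otimes\N)\big/\bigoplus_n(M_{m(n)}\otimes\N).
\]
We use the same letters for matrix amplifications. An element of the right hand side is represented by a bounded double sequence of matrices $x_{n,k}$, and it is zero exactly when $\sup_k\|x_{n,k}\|\to0$. This uniformity in $k$ is the reason for working with $\otimes_{\max}$.

For a representation $u$ over $A$, choose positive contractions
\[
a_{n,k}(u)\in M_r\otimes M_{m(n)}\otimes B(H_k)
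\]
representing $\Theta(P(u)\otimes h)$. Approximating $p_G$ by elements of the group ring shows that $(a_{n,k+1}(u))_{n,k}$ then represents $\Theta(P'(u)\otimes h)$. We define
\[
\rho_{n,k}(u)=\text{the number of eigenvalues of $a_{n,k}(u)$ greater than $\tfrac12$},
\]
counted with multiplicity. For a representation given as a direct sum we use the direct sum of the chosen representatives, so that $\rho_{n,k}$ is additive.

\begin{proposition}\label{p:count}
Let $u,u'$ be representations over $A$. The following hold for all sufficiently large $n$.
\begin{itemize}
\item[$(1)$] If $u\precsim u'$, then $\rho_{n,k}(u)\leq N\rho_{n,k}(u')$ for all $k$.
\item[$(2)$] $\rho_{n,k}(u\varphi)\leq N\rho_{n,k+1}(u)$ and $\rho_{n,k+1}(u)\leq N\rho_{n,k}(u\varphi)$ for all $k$.
\item[$(3)$] $\rho_{n,k}(u)=0$ for all but finitely many $k$.
\item[$(4)$] If $u$ is trivial on $\mathbb Z^3$, then $\rho_{n,k}(u)=0$ for all $k$.
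\end{itemize}
\end{proposition}
\begin{proof}
$(1)$ and $(2)$: let $P,Q$ be projections in matrices over $A\otimes_{\max}\N$, and suppose that $W^\ast W=P$ and $WW^\ast\leq Q$. Let positive contractions $a_{n,k}$ and $b_{n,k}$ represent $\Theta(P\otimes h)$ and $\Theta(Q\otimes h)$, and let contractions $y_{n,k}$ represent $\Theta(W\otimes z)$. By Lemma \ref{l:column}, for large $n$ and all $k$ we have, omitting the indices,
\[
\|y^\ast ya-a\|\leq\tfrac15,\qquad\|(1_N\otimes b)y-y\|\leq\tfrac15 .
\]
Let $F$ be the spectral subspace of $a$ for $(\frac12,1]$. A unit vector $\xi\in F$ has the form $a\eta$ with $\|\eta\|\leq2$. So $\|y\xi\|^2\geq\frac35$, and
\[
\langle(1_N\otimes b)y\xi,y\xi\rangle\geq\|y\xi\|^2-\tfrac15\geq\tfrac23\|y\xi\|^2 .
\]
By the min-max principle, $1_N\otimes b$ has at least $\dim F$ eigenvalues greater than $\frac12$. Now apply Lemma \ref{l:frobenius}.

$(3)$: let contractions $U_{g,n}$ lift $\theta(u_g\otimes z^\ast z)$, and let $S,\delta$ be as in Lemma \ref{l:spread}. Left multiplication by $u_g\otimes\pi(g)\otimes z^\ast z$ fixes $P(u)\otimes h$. So for large $n$,
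\[
\|(U_{g,n}\otimes\pi_k(g))a_{n,k}(u)-a_{n,k}(u)\|\leq\delta/2,\qquad g\in S,\ k\geq0 .
\]
If $\rho_{n,k}(u)\neq0$, then Lemma \ref{l:spread} applies to a unit eigenvector $\xi$ of $a_{n,k}(u)$ with eigenvalue greater than $\frac12$. Hence $d_k\leq2r\,m(n)$.

$(4)$: fix $v\in\mathbb Z^3\setminus2\mathbb Z^3$. In this case $(1\otimes\pi(v))P(u)=P(u)$. So for large $n$, any $\xi$ as in $(3)$ also satisfies $\|(1\otimes\pi_k(v))\xi-\xi\|\leq\frac14$. But Lemma \ref{l:spread} and \eqref{e:t} give $|\langle(1\otimes\pi_k(v))\xi,\xi\rangle|\leq\frac12+\frac17<\frac34$, so no such $\xi$ exists.
\end{proof}

\section{Non-quasidiagonal $C^\ast$-algebras in the UCT class}

We arrange the representations $\pi_k$ inside $\R$ in the manner of \cite{Ozawa}. Choose orthogonal projections $e_k\in\R$ of trace $2^{-k-1}$ and unital embeddings $j_k\colon B(H_k)\to e_k\R e_k$. Put
\[
u^\R_g=\sum_{k\geq0}j_k(\pi_k(g)).
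\]
The image under $j_k$ of a rank one projection has trace $16^{-k}/14$. So the $\ast$-homomorphisms $j_k$ and $1_{16}\otimes j_{k+1}(t_k\cdot t_k^\ast)$ have the same unnormalised trace, and they are conjugate by a partial isometry $V_k\in M_{16,1}(\R)$ with $V_k^\ast V_k=e_k$. By \eqref{e:t}, the isometry $V=\sum_kV_k$ satisfies $Vu_g^\R=(1_{16}\otimes u^\R_{\varphi(g)})V$.

Let $A_0\subseteq\R$ be the separable, unital $C^\ast$-algebra generated by the $u^\R_g$ and the entries of $V$. Over $A_0$ we then have
\begin{equation}\label{e:tower}
u^\R\precsim16\cdot u^\R\varphi .
\end{equation}
By Schur's lemma, the projections $p_k=P_k(u^\R)$ satisfy
\begin{equation}\label{e:partial}
(\id\otimes\Tr)(p_k)=e_k/d_k .
\end{equation}

\begin{theorem}\label{t:tensor}
For a separable, exact $C^\ast$-algebra $D$, the following are equivalent.
\begin{itemize}
\item[$(i)$] $\R\otimes D$ is quasidiagonal,
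\item[$(ii)$] $A_0\otimes D$ is MF,
\item[$(iii)$] $\Prim(D)$ has no non-empty compact open subset.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$ is clear.

$(ii)\Rightarrow(iii)$: suppose that $(iii)$ fails, and let $\theta$ be any $\ast$-homomorphism from $A_0\otimes D$ to $\prod M_{m(n)}/\bigoplus M_{m(n)}$. By \eqref{e:tower} and Proposition \ref{p:count}$(1)$ and $(2)$,
\[
\rho_{n,k}(u^\R)\leq16N^2\rho_{n,k+1}(u^\R)
\]
for large $n$ and all $k$. Proposition \ref{p:count}$(3)$ now gives $\rho_{n,0}(u^\R)=0$. Since $(a_{n,0}(u^\R))_n$ lifts $\theta(p_0\otimes h)$, we get $\|\theta(p_0\otimes h)\|\leq\frac12$. But $\|p_0\otimes h\|=1$, so $\theta$ is not injective.

$(iii)\Rightarrow(i)$: by \cite[Theorem A]{GabeAF}, a separable, exact $C^\ast$-algebra satisfying $(iii)$ embeds in $C_0((0,1],\mathcal O_2)$. So $\R\otimes D$ embeds in a cone, and cones are quasidiagonal \cite{Voiculescu}.
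\end{proof}

Recall from \cite{Jacelon} that $\W$ is a separable, simple, nuclear, stably projectionless, $\Z$-stable $C^\ast$-algebra which is $KK$-equivalent to $0$. It has a unique trace $\tau_\W$ and no unbounded traces. In particular $\tau_\W$ has GNS closure $\R$, and $\W$ has strict comparison with respect to $\tau_\W$.

Every separable subalgebra of $\R$ lies in a separable, weakly dense, unital subalgebra which is simple and has a unique trace. Indeed, by repeatedly adjoining countably many unitaries one reaches a subalgebra in which Dixmier's averaging theorem holds.

\begin{example}\label{e:W}
Choose such a subalgebra $A$ containing $A_0$. Then $A\otimes\W$ is separable, simple and $KK$-equivalent to $0$. Its unique trace has GNS closure $\R$, so it is amenable. By Theorem \ref{t:tensor}, $A\otimes\W$ is not MF.
\end{example}

To get a simple \emph{unital} example, we must make the ideal in the unitisation full, while keeping the $KK$-class and the amenable trace.

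\begin{lemma}\label{l:full}
Every separable, unital $C^\ast$-subalgebra $E\subseteq\R$ is unitally contained in a separable $C^\ast$-algebra $E'$ such that
\begin{itemize}
\item[$(1)$] $E'$ has a unique trace, whose GNS representation is faithful and generates $\R$,
\item[$(2)$] every non-zero element of $E$ is full in $E'$,
\item[$(3)$] there is a conditional expectation $E'\to E$,
\item[$(4)$] the inclusion $E\to E'$ is a $KK$-equivalence.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $E\subseteq A\subseteq\R$ with $A$ separable, weakly dense, simple and with a unique trace, and put $I=A\otimes\W$. The algebra $E'$ will be an extension of a Toeplitz--Pimsner algebra by $I$.

\emph{The corona of $I$.} Let $(w_n)$ be an approximate identity of $\W$ with $w_{n+1}w_n=w_n$, and let $b\in I_+$ be non-zero. In this paragraph $\precsim$ is Cuntz subequivalence. Kirchberg's slice lemma \cite[Lemma 4.1.9]{Rordam} gives non-zero positive $a\in A$ and $w\in\W$ with $a\otimes w\precsim b$. Choose $l$ with $1_A\precsim a\otimes1_l$. By strict comparison, $(w_m-w_n)\otimes1_l\precsim w$ for all $m>n$ once $n$ is large, and then $1\otimes(w_m-w_n)\precsim b$. This says that $I$ has continuous scale. By \cite{LinCorona}, a $\sigma$-unital, non-unital, non-elementary, simple $C^\ast$-algebra with continuous scale has a simple, purely infinite corona. We write $C=\mathcal M(I)/I$, and regard $A$ as a unital subalgebra of both $\mathcal M(I)$ and $C$ via $a\mapsto a\otimes1$.

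\emph{An isometry in $C$.} Let $\psi$ be a pure state on $A$ with left kernel $L$, and let $b_\psi$ be strictly positive in $L\cap L^\ast$. As $b_\psi$ is not invertible, there are $a_n\in A_+$ of norm one with $\|b_\psi a_n\|\to0$. Let $w\in\W$ be strictly positive of norm one. Its spectrum is $[0,1]$. Choose positive continuous functions $f_n$ of norm one supported in $[\frac1{n+1},\frac1n]$. The orthogonal sum $\sum_na_n\otimes f_n(w)$ converges strictly, and its image $y\in C_+$ is non-zero and satisfies $b_\psi y=0$.

By pure infiniteness there is $r\in C$ with $r^\ast yr=1$. The isometry $s=y^{1/2}r$ satisfies $b_\psi s=0$, hence $Ls=0$. Since $\ker\psi=L+L^\ast$, we obtain $s^\ast as=\psi(a)1$ for all $a\in A$.

\emph{The algebra $E'$.} Let $(\lambda,H,\xi)$ be the GNS triple of $\psi$. The formula $T(\lambda(a)\xi)=as$ extends to a linear map $T\colon H\to C$ with
\[
T(\eta)^\ast T(\zeta)=\langle\zeta,\eta\rangle1,\qquad aT(\eta)=T(\lambda(a)\eta).
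\]
Thus $\eta\otimes x\mapsto T(\eta)x$ is a Toeplitz representation of the $E$-correspondence $H\otimes E$. Let $\mathcal T$ be the Toeplitz--Pimsner algebra of this correspondence. By \cite{Pimsner}, the inclusion $E\to\mathcal T$ is a $KK$-equivalence, and compression to the vacuum is a conditional expectation $\mathcal T\to E$. Since $\lambda|_E$ is faithful and its image contains no non-zero compact operator, $\mathcal T$ is simple and purely infinite by \cite{Kumjian}. So we may identify $\mathcal T$ with $C^\ast(E,T(H))\subseteq C$. Let $E'$ be its preimage in $\mathcal M(I)$. We get an essential extension
\begin{equation}\label{e:ext}
0\to I\to E'\to\mathcal T\to0 .
\end{equation}
The algebra $\mathcal T$ is simple with no traces, and $I$ is simple with a unique trace, whose GNS closure is $\R$. This gives $(1)$ and $(2)$, and the composition $E'\to\mathcal T\to E$ gives $(3)$. As $I$ is $KK$-equivalent to $0$, $(4)$ follows once we know that \eqref{e:ext} is semisplit.

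\emph{The extension is semisplit.} Call a separable subalgebra of $C$ \emph{liftable} if its inclusion has a contractive c.p.~lift to $\mathcal M(I)$. Contractive rows over $C$ lift to contractive rows, and by \cite[Theorem 6]{Arveson} the maps with contractive c.p.~lifts form a point-norm closed set. So a subalgebra is liftable if its inclusion is a point-norm limit of maps
\[
x\mapsto c\,\Phi(x)\,c^\ast,
\]
where $c$ is a contractive row over $C$ and $\Phi$ is a contractive c.p.~map into a finite direct sum of matrix algebras over liftable subalgebras. We apply this three times, starting from the liftable algebra $E$.

Extend $T$ multiplicatively to $H^{\otimes n}$, and let $J_n$ be the closed span of $T(H^{\otimes n})\,E\,T(H^{\otimes n})^\ast$, with $J_0=E$. If $(\eta_i)$ is an orthonormal basis of $H^{\otimes n}$, then $\Phi(x)=(T(\eta_i)^\ast xT(\eta_j))_{i,j\leq l}\in M_l(E)$ and $c=(T(\eta_i))_{i\leq l}$ show that $J_n$ is liftable.

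The $C^\ast$-algebra $F_n=J_0+\dots+J_n$ has $J_n$ as an ideal, and the Fock representation shows that $F_{n-1}\cap J_n=0$. So there is a $\ast$-homomorphic retraction $r_n\colon F_n\to F_{n-1}$. For $f$ far along a quasicentral approximate identity of $J_n$, and $f'$ still further along, $x\in F_n$ is close to
\[
f^{1/2}(f'xf')f^{1/2}+(1-f)^{1/2}r_n(x)(1-f)^{1/2}.
\]
By induction every $F_n$ is liftable. The $r_n$ induce retractions of $F=\overline{\bigcup F_n}$ onto $F_n$, so $F$ is liftable too.

Finally, $F$ is the fixed point algebra of the gauge action on $\mathcal T$. Let $\mathbb E\colon\mathcal T\to F$ be the expectation. The isometry $s=T(\xi)$ has degree one. Take
\[
\Phi(x)=\big(\mathbb E(s^ixs^{\ast j})\big)_{0\leq i,j<l},\qquad c=l^{-1/2}(s^{\ast i})_{0\leq i<l}.
\]
Then $\Phi$ is c.p.~and $\Phi(1)$ is a projection. For $x$ of degree $m$ with $|m|\leq l$ we have $c\,\Phi(x)\,c^\ast=(1-|m|/l)x$. Hence $\mathcal T$ is liftable.
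\end{proof}

\begin{theorem}\label{t:main}
There is a separable, simple, unital, $\Z$-stable $C^\ast$-algebra $B$ such that
\begin{itemize}
\item[$(1)$] the unital map $\mathbb C\to B$ is a $KK$-equivalence,
\item[$(2)$] $B$ has a unique trace, which is amenable and has GNS closure $\R$,
\item[$(3)$] $B$ is not MF.
\end{itemize}
In particular, $B$ satisfies the UCT and has the Elliott invariant of $\Z$, but neither $B$ nor its faithful, amenable trace is quasidiagonal.
\end{theorem}
\begin{proof}
The algebra $E_1=(A_0\otimes\W)^\sim$ embeds unitally in $\R\overline\otimes\R\cong\R$. It is not MF by Theorem \ref{t:tensor}, and $\mathbb C\to E_1$ is a $KK$-equivalence by Lemma \ref{l:uct}$(1)$. Define $E_{n+1}=E_n'$ by Lemma \ref{l:full}, whose part $(1)$ allows the iteration to continue, and let $B_0=\overline{\bigcup E_n}$.

Then $B_0$ is simple and not MF. It has a unique trace, which is amenable on each $E_n$ and hence on $B_0$. Its GNS closure is a $II_1$-factor generated by an increasing sequence of copies of $\R$, so it is $\R$. By Lemma \ref{l:uct}$(2)$, $B_0$ is in the UCT class. The map $\mathbb C\to B_0$ is an isomorphism on $K$-theory, and therefore a $KK$-equivalence. All these properties pass to $B=B_0\otimes\Z$.

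If the trace of $B$ were MF, then the $\ast$-homomorphism witnessing this would be injective by simplicity, contradicting $(3)$.
\end{proof}

\section{Quasidiagonal $C^\ast$-algebras in the UCT class}

We now show that it does not help to assume that the $C^\ast$-algebra itself is quasidiagonal. Let $\mathcal Q$ be the universal UHF algebra.

\begin{theorem}\label{t:qd}
There is a separable, simple, unital, quasidiagonal, $\mathcal Q$-stable $C^\ast$-algebra which is $KK$-equivalent to $\mathcal Q$ and has an amenable trace which is not MF.
\end{theorem}

We first produce a residually finite dimensional (RFD) example. The idea is to truncate the representation $u^\R$ at height $n$, and to attach to its last summand a second, much larger representation. The second one grows fast enough to absorb the factors of $N$ in Proposition \ref{p:count}.

\begin{proposition}\label{p:rfd}
There are a separable, unital, RFD $C^\ast$-algebra $E$ for which $\mathbb C\to E$ is a $KK$-equivalence, positive elements $x^+,x^-\in E$ and an amenable trace $\tau$ on $E$, such that $\tau(x^+)>0=\tau(x^-)$, while
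\[
\sigma(x^+)\leq\sigma(x^-)\qquad\text{for every MF trace $\sigma$ on $E$.}
\]
\end{proposition}
\begin{proof}
Let
\[
D=\{f\in C([0,1],M_2): f(0)=\lambda1_2,\ f(1)=\lambda e_{11}\text{ for some }\lambda\in\mathbb C\}.
\]
This is an extension of $\mathbb C$ by $C_0((0,1),M_2)$ whose boundary map $\mathbb Z\to\mathbb Z$ is multiplication by $\pm(2-1)$. So $D$ is RFD and $KK$-equivalent to $0$. The element $t\mapsto\mathrm{diag}(1,1-t)$ has norm one in every irreducible representation, so $\Prim(D)$ is compact. Take $h_0,h,N,z$ from Lemma \ref{l:column} and put $L=32N^4$.

For $i\geq0$ consider the finite dimensional representations
\[
u^+_{(i)}=\bigoplus_{k=0}^i16^{i-k}\cdot\pi_k,\qquad u^-_{(i)}=\bigoplus_{j=0}^{i+1}L^j\cdot\pi_i\varphi^j,
\]
acting on spaces $K_i^+$ and $K_i^-$. Let $u^0_{(i)}$ be the summand $j=i+1$ of $u^-_{(i)}$. It is trivial on $\mathbb Z^3$, so $u^0_{(i)}\varphi=u^0_{(i)}$. Letting $i$ vary, we get representations $u^+,u^-,u^0$ over $\prod_iB(K_i^+\oplus K_i^-)$. They satisfy
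\begin{equation}\label{e:ladder}
u^+\precsim(16\cdot u^+\varphi)\oplus u^-,\qquad L\cdot u^-\varphi\precsim u^-\oplus(L\cdot u^0).
\end{equation}
For the first relation, the summands of $u^+_{(i)}$ with $k<i$ embed in $16\cdot u^+_{(i)}\varphi$ by \eqref{e:t}, and the one remaining copy of $\pi_i$ embeds in $u^-_{(i)}$. The second relation comes from shifting $j$ by one. Let $A$ be the unital $C^\ast$-algebra generated by the three representations and the entries of these two intertwiners. Then $E=(A\otimes D)^\sim$ is separable and RFD, and $\mathbb C\to E$ is a $KK$-equivalence by Lemma \ref{l:uct}$(1)$. Put
\[
e^\pm=(\id\otimes\Tr)(P_0(u^\pm))\in A_+,\qquad x^+=e^+\otimes h_0,\qquad x^-=4N\,e^-\otimes h .
\]

\emph{The amenable trace.} In the $i$th coordinate, the projection onto $K_i^+$ commutes with all the generators of $A$ but one, and that one has rank $d_i=7\cdot8^i$. On the other hand $16^{-i}\dim K_i^+\to14$. So the compressions $A\to B(K_i^+)$ are asymptotically multiplicative in $\|\cdot\|_{2,\tr}$, and along a subsequence they define an amenable trace $\tau_A$. The multiplicity of $\pi_0$ in $u^+_{(i)}$ is $16^i$, so $\tau_A(e^+)=\frac1{14}$, while $\tau_A(e^-)=0$. Let $\tau_D$ be the trace of an irreducible representation of $D$ which does not annihilate $h_0$, and let $\tau$ be the extension of $\tau_A\otimes\tau_D$ to $E$. It is amenable and $\tau(x^+)>0=\tau(x^-)$.

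\emph{The inequality.} Let $\theta$ witness that a trace $\sigma$ on $E$ is MF, and apply Proposition \ref{p:count} to its restriction to $A\otimes D$. Fix a large $n$ and write $\alpha_k=\rho_{n,k}(u^+)$ and $\beta_k=\rho_{n,k}(u^-)$. By \eqref{e:ladder} and parts $(1)$, $(2)$ and $(4)$,
\[
\alpha_k\leq16N^2\alpha_{k+1}+N\beta_k,\qquad L\beta_{k+1}\leq N^2\beta_k
\]
for all $k$. By part $(3)$, $\alpha_k=0$ for large $k$. Therefore
\begin{equation}\label{e:ab}
\alpha_0\leq N\sum_{k\geq0}(16N^2)^k\beta_k\leq N\beta_0\sum_{k\geq0}2^{-k}=2N\beta_0 .
\end{equation}

It remains to pass from counts to traces. Write $a_n^\pm=a_{n,0}(u^\pm)$; these lift $\theta(P_0(u^\pm)\otimes h)$. Clearly $\beta_0\leq2\Tr(a_n^-)$. Let positive contractions $c_n\in M_{7m(n)}$ lift $\theta(P_0(u^+)\otimes h_0)$. Since $hh_0=h_0$, we have $\|(1-a^+_n)c_n\|\to0$. So the compression of $c_n$ to the spectral subspace of $a_n^+$ for $[0,\frac12]$ tends to zero in norm. With \eqref{e:ab} this gives
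\[
\Tr(c_n)\leq\alpha_0+o(m(n))\leq4N\,\Tr(a_n^-)+o(m(n)).
\]
Dividing by $m(n)$ and letting $n\to\infty$ we get $\sigma(x^+)\leq\sigma(x^-)$.
\end{proof}

The passage to a simple algebra is the familiar Goodearl type construction, used for similar purposes in \cite{Brown}.

\begin{proof}[Proof of Theorem \ref{t:qd}]
Take $E,\tau,x^\pm$ from Proposition \ref{p:rfd}. Let $(\lambda_i)$ be a separating sequence of unital, finite dimensional representations of $E$ in which each term occurs infinitely often. Put $E_1=E$. Given a matrix algebra $E_i$ over $E$, let $\tilde\lambda_i\colon E_i\to M_{l_i}$ be the amplification of $\lambda_i$. Choose $m_i>l_i$ and embed $E_i$ in $E_{i+1}=M_{m_i}(E_i)$ by
\[
x\mapsto\mathrm{diag}\big(x,\dots,x,\ \tilde\lambda_i(x)\otimes1_{E_i}\big),
\]
with $m_i-l_i$ copies of $x$. We take the $m_i$ so large that $\kappa=\prod_i(1-l_i/m_i)$ satisfies
\begin{equation}\label{e:kappa}
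\kappa\,\tau(x^+)>(1-\kappa)\|x^-\| .
\end{equation}

Let $B_0$ be the inductive limit. It is quasidiagonal since each $E_i$ is RFD. A non-zero element of $E_i$ has a non-zero scalar block in some later $E_j$, where it is therefore full, so $B_0$ is simple. Compression to the first diagonal entry is a unital c.p.~left inverse of $E_i\to E_{i+1}$, so $B_0$ is in the UCT class by Lemma \ref{l:uct}$(2)$. Its $K$-theory is that of a UHF algebra.

Let $\tau_j=\tr\otimes\tau$ on $E_j$. The limit of the $\tau_j$ along a free ultrafilter defines a trace $\tau_{B_0}$ on $B_0$. For $j\geq i$, the restriction of $\tau_j$ to $E_i$ is a convex combination of $\tau_i$ and traces of finite dimensional representations. Hence $\tau_{B_0}$ is amenable on each $E_i$, and so on $B_0$. Moreover $\tau_{B_0}|_E=\kappa\tau+(1-\kappa)\tau'$ for some trace $\tau'$. By \eqref{e:kappa}, $\tau_{B_0}(x^+)>\tau_{B_0}(x^-)$, so $\tau_{B_0}|_E$ is not MF. The algebra $B_0\otimes\mathcal Q$ with the product trace is as required.
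\end{proof}

\section{Exactness and UCT assumptions}

One may wonder if the passage through $\W$ in Section 3 could be avoided by enlarging $A_0$ inside $\R$ to an algebra in the UCT class. It cannot. We deduce this from the following embedding theorem, which shows how far $A_0$ is from being exact. For the Toeplitz algebra it gives a non-unitary isometry of the kind found in \cite{Ozawa}.

\begin{theorem}\label{t:universal}
Every separable $C^\ast$-algebra embeds in $A_0\otimes\big(\prod_mM_m/\bigoplus_mM_m\big)$.
\end{theorem}
\begin{proof}
Call a bounded sequence of rectangular matrices over $A_0$ \emph{uniform} if for every $\epsilon>0$ there is a finite dimensional subspace $Y\subseteq A_0$ such that each term is within $\epsilon$ of a matrix over $Y$. Uniform sequences are closed under termwise sums, products and adjoints. The uniform sequences of square matrices of sizes $m(n)$ are precisely the elements of $A_0\otimes\prod_nM_{m(n)}\subseteq\prod_nM_{m(n)}(A_0)$.

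By \eqref{e:tower} and Lemma \ref{l:frobenius} there is a uniform sequence $(w_k)$ with $w_k^\ast w_k=p_k$ and $w_kw_k^\ast\leq1_{16}\otimes p_{k+1}$. By \eqref{e:partial} the last two projections have the same trace, so they are equal. Put $\hat p_k=1_{16^k}\otimes p_k$ and $\hat w_k=1_{16^k}\otimes w_k$. Define $v_{kk}=\hat p_k$, and $v_{jk}=\hat w_{j-1}\cdots\hat w_k$ and $v_{kj}=v_{jk}^\ast$ for $j>k$. Then $v_{ij}v_{jk}=v_{ik}$, and $(v_{k+l,k})_k$ is uniform for each $l$.

Let $K=\bigoplus_{k\geq0}K_k$ with each $K_k$ non-zero and finite dimensional, and let $\Pi_n$ project onto $K_0\oplus\dots\oplus K_n$. For $T=(T_{jk})\in B(K)$ put
\[
\Psi_n(T)=(v_{jk}\otimes T_{jk})_{j,k\leq n}\in M_{m(n)}(A_0),
\]
where $m(n)$ is the total size. Thus $\Psi_n$ is compression by $\Pi_n$ followed by an injective $\ast$-homomorphism. Call $T$ \emph{banded} if there is $l$ with $T_{jk}=0$ whenever $|j-k|>l$. For banded $T$ the sequence $(\Psi_n(T))_n$ is uniform, as one sees one diagonal at a time. Let $\Psi(T)$ be its image in $A_0\otimes\mathcal C$, where
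\[
\mathcal C=\textstyle\prod_nM_{m(n)}\big/\bigoplus_nM_{m(n)}\subseteq\prod_mM_m\big/\bigoplus_mM_m .
\]

We claim that $\Psi$ is multiplicative. If $T,T'$ are banded with constant $l$, then $\Psi_n(TT')-\Psi_n(T)\Psi_n(T')$ is unchanged by left multiplication by $Q_n=\Psi_n(\Pi_n-\Pi_{n-l})$. Each $Q_n$ is a direct sum of zeros and copies of $p_k$ with $k>n-l$, so $(Q_n)$ is uniform. By \eqref{e:partial}, $\|(\omega\otimes\id)(Q_n)\|\leq1/d_{n-l}\to0$ for every state $\omega$ on $A_0$. Slice maps separate the points of a minimal tensor product, so $(Q_n)$ has image zero in $A_0\otimes\mathcal C$. This proves the claim.

So $\Psi$ is a contractive $\ast$-homomorphism on the banded operators. Compressing $\Psi(T)$ to the constant corner $M_{m(k)}\subseteq\mathcal C$ gives $\Psi_k(T)$, which has norm $\|\Pi_kT\Pi_k\|$. Hence $\Psi$ is isometric.

Finally, let $T_0,T_1,\dots$ be self-adjoint generators of a $C^\ast$-algebra acting on a separable, infinite dimensional Hilbert space $K$. Choose strictly increasing finite dimensional subspaces $L_k\neq0$ with dense union such that $T_jL_k\subseteq L_{k+1}$ for $j\leq k$. Every $T_j$ is banded with respect to $K_0=L_0$ and $K_k=L_k\ominus L_{k-1}$.
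\end{proof}

\begin{corollary}
No separable $C^\ast$-algebra $A$ with $A_0\subseteq A\subseteq\R$ is in the UCT class.
\end{corollary}
\begin{proof}
In the proof above take $K_k=\mathbb C$ for all $k$. The unilateral shift is banded, so $\Psi(\Pi_0)$ has class zero in $K_0(A\otimes B)$ for a sufficiently large separable subalgebra $B\subseteq\mathcal C$. This class is the product of $[p_0]\in K_0(A)$ and $[q]\in K_0(B)$, where $q$ is given by rank one projections in the $M_{m(n)}$. Both have infinite order, the first because of the trace of $\R$ and the second because of the rank map to $\prod\mathbb Z/\bigoplus\mathbb Z$. So $K_0(A)\otimes K_0(B)\to K_0(A\otimes B)$ is not injective. By the K\"unneth theorem \cite[Theorem 23.1.3]{Blackadar} this map is injective when $A$ is abelian, and hence whenever $A$ is $KK$-equivalent to an abelian $C^\ast$-algebra.
\end{proof}

\begin{remark}
Our method cannot produce an exact example. Let $\tau$ be an amenable trace on a separable, exact $C^\ast$-algebra $A$, with kernel ideal $J$. Then $(A/J)\otimes\W$ is exact and $KK$-equivalent to $0$, and the induced trace on it is faithful and amenable. So $\tau\otimes\tau_\W$ is quasidiagonal by \cite{Gabe}. The problem of removing the UCT for exact $C^\ast$-algebras is therefore the problem of passing from $\tau\otimes\tau_\W$ to $\tau$. Without exactness, Example \ref{e:W} shows that already $\tau\otimes\tau_\W$ may fail to be quasidiagonal.
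\end{remark}

\end{document}
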